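\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{S^2}
\newcommand{\dd}{\,d}
\newcommand{\ii}{\mathrm i}

\title[The one-node gap from saturated weights]{Positive cubature on $S^2$:\\ the one-node gap from saturated weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65D32; Secondary 05B30, 42C10}
\keywords{positive cubature, spherical design, Fisher bound, Hopf map, reproducing kernel}

\begin{document}
\begin{abstract}
Put $F_m=(m+1)(m+2)$. Cheng and Yu proved that a positive cubature formula of degree $2m+1$ on $S^2$ never has $F_m+1$ nodes when $m\ge2$, and has at least $F_m+2$ nodes when $m\ge3$. We give a short elementary proof that treats both cardinalities $F_m$ and $F_m+1$, and all degrees, at once. If there are at most $F_m+1$ nodes, lifting them to $\C^2$ shows that every node off one great circle has weight $1/F_m$. Some node of this weight is then surrounded by a regular $(m+3)$-gon of nearest neighbors, and the sphere has room for at most a pentagon.
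\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}
Write $\sigma$ for the rotation-invariant probability measure on $\Sph\subset\R^3$. Distinct points $x_1,\ldots,x_N\in\Sph$ with weights $w_i>0$ form a \emph{positive cubature formula of degree $t$} if
\[
 \sum_{i=1}^Nw_ip(x_i)=\int_{\Sph}p\dd\sigma
 \qquad(p\in\R[X,Y,Z],\ \deg p\le t).
\]
The identity extends to complex coefficients by linearity. Let $N_t$ be the smallest $N$ for which such a formula exists, and put
\[
 F_m=(m+1)(m+2).
\]

The inequality $N_{2m+1}\ge F_m$ goes back to M\"oller~\cite{Moller}; for equal weights it is the Fisher-type bound of Delsarte, Goethals and Seidel~\cite{DGS}. Formulas attaining it are tight spherical designs, whose possible strengths were restricted by Bannai and Damerell~\cite{BD}. Cheng and Yu~\cite[Theorem~1.1]{CY} recently excluded the next cardinality as well. The purpose of this note is a simpler proof of their theorem.

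\begin{theorem}[Cheng--Yu]\label{thm:main}
Let $m\ge2$. If a positive formula of degree $2m+1$ on $\Sph$ has $N$ nodes, then $N\ge F_m$ and $N\ne F_m+1$. Moreover,
\[
 N_{2m+1}\ge F_m+2\qquad(m\ge3).
\]
\end{theorem}

As observed in~\cite{CY}, known formulas then give $N_7=22$ and $N_9=32$. The large-degree estimates of~\cite[Theorem~1.2]{CY} are a separate result and are not treated here.

In~\cite{CY}, the value $F_m+1$ is excluded by a hemisphere count, the Sylvester--Gallai theorem, a projective interpolation lemma, and a description of the common zeros of an auxiliary space of forms. The value $F_m$ requires different arguments. These are integrality calculations for $m=3$ and $m=4$, and, for $m\ge5$, Yudin's linear programming bound combined with Sturm comparison and a numerical estimate of a Bessel zero. One may instead appeal to the theory of tight designs for this value. A later paper~\cite{CY2} studies antipodality of designs near M\"oller's bound through Hilbert functions.

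The proof below needs only linear algebra and the location of the zeros of an orthogonal polynomial. Call a node \emph{saturated} if its weight is $1/F_m$. We establish two facts.
\begin{enumerate}
\item If $N\le F_m+1$, the unsaturated nodes lie on a great circle.
\item If a saturated node is taken as the north pole, the remaining nodes are the south pole and at least $m+3$ points on each of $m$ fixed latitudes.
\end{enumerate}
Since $2+m(m+3)=F_m$, there is at most one node to spare. This forces a regular $(m+3)$-gon of saturated nodes next to a pole. Its sides are too short unless $m=2$, and in that case the formula is the icosahedron.

The ingredients have the following sources. The space used in Section~\ref{sec:prelim} is the one underlying the Fisher bound for complex projective designs; see~\cite{RoyScott} and the references there. The projection complementary to an evaluation matrix is used for even-degree designs by Singh and Parmar~\cite{SP} and, in the form of Mimura's duality, by Glazyrin and Nozaki~\cite{GN}. Gorbachev~\cite[Lemma~1 and Section~4]{Gorbachev} uses it with weights in even degree. In degree four he also notes that a node of maximal weight gives a zero row, and isolates the resulting latitudes by polynomial factors. Lemma~\ref{lem:latitudes} is a weighted form of the derived designs of~\cite{DGS}, combined with the standard description of smallest designs on a circle. The fact that a point in a spherical packing touches at most five others is classical~\cite{SW}. What we add is the great-circle statement, Lemma~\ref{lem:circle}, and the observation that it combines with the latitude count to prove the whole theorem.

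Section~\ref{sec:prelim} computes the kernel and the associated projection. Section~\ref{sec:gap} proves the two facts and Theorem~\ref{thm:main}. Section~\ref{sec:low} records the consequences in low degrees.

\section{Preliminaries}\label{sec:prelim}
Throughout, $m\ge1$. Let $Q$ be the orthogonal polynomial of degree $m$ for the weight $1-t^2$ on $[-1,1]$, normalized by $Q(1)=F_m$. It is real, has $m$ simple zeros in $(-1,1)$, and satisfies $Q(-t)=(-1)^mQ(t)$ because the weight is even~\cite[Sections~2.3 and~3.3]{Szego}.

\subsection{The Hopf map and a reproducing kernel}
Give $\C^2$ the inner product $\langle u,v\rangle=u_1\bar v_1+u_2\bar v_2$, and give its unit sphere $S^3$ the invariant probability measure. The Hopf map $\eta:S^3\to\Sph$, $\eta(u)=(X,Y,Z)$, is defined by
\begin{equation}\label{eq:hopf}
 2u_1\bar u_2=X+\ii Y,\qquad 2|u_1|^2=1+Z,\qquad 2|u_2|^2=1-Z.
\end{equation}
It is onto and is unchanged when $u$ is multiplied by a scalar of modulus one. It carries unitary maps of $\C^2$ to rotations, and the measure on $S^3$ to $\sigma$. Also $2|\langle u,v\rangle|^2=1+\eta(u)\cdot\eta(v)$.

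Let $V\subset L^2(S^3)$ be the complex span of the monomials
\begin{equation}\label{eq:monomials}
 u_1^{a}u_2^{m+1-a}\,\bar u_1^{\,b}\bar u_2^{\,m-b},
 \qquad 0\le a\le m+1,\quad 0\le b\le m.
\end{equation}
They are linearly independent on $\C^2$ and homogeneous of a common degree, hence independent on $S^3$. Thus $\dim V=F_m$. Fix an orthonormal basis $(f_\alpha)$ of $V$.

\begin{lemma}\label{lem:kernel}
For $u,v\in S^3$,
\[
 K(u,v):=\sum_\alpha f_\alpha(u)\overline{f_\alpha(v)}
 =\langle u,v\rangle\,Q\bigl(\eta(u)\cdot\eta(v)\bigr).
\]
\end{lemma}
\begin{proof}
The space $V$ is invariant under unitary maps of $\C^2$, and therefore so is its reproducing kernel $K$. Hence $K(u,u)$ is constant and equal to its mean $F_m$, and it suffices to treat $v=e=(1,0)$.

The function $K(\cdot,e)$ is unchanged by $u_2\mapsto\zeta u_2$ for $|\zeta|=1$, so it involves only the monomials \eqref{eq:monomials} with $a=b+1$. By \eqref{eq:hopf}, these span the functions $u_1q(Z)$ with $\deg q\le m$. Write $K(u,e)=u_1q(Z)$, so that $q(1)=F_m$. If $\deg g<m$, then $u_1(1-Z)g(Z)$ belongs to $V$ and vanishes at $e$, so it is orthogonal to $K(\cdot,e)$. As $Z$ is uniformly distributed on $[-1,1]$, this says
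\[
 \int_{-1}^1(1-t^2)\,q(t)\,\overline{g(t)}\dd t=0.
\]
Therefore $q=Q$.
\end{proof}

\subsection{The complementary projection}
Fix a positive formula of degree $2m+1$, and choose $\xi_i\in S^3$ with $\eta(\xi_i)=x_i$.

\begin{lemma}\label{lem:projection}
We have $N\ge F_m$, and the $N\times N$ matrix $D$ with entries
\begin{equation}\label{eq:D}
 D_{ii}=1-F_mw_i,\qquad
 D_{ij}=-\sqrt{w_iw_j}\,Q(x_i\cdot x_j)\,\langle\xi_i,\xi_j\rangle\quad(i\ne j)
\end{equation}
is an orthogonal projection of rank $N-F_m$.
\end{lemma}
\begin{proof}
Each monomial of $\bar f_\alpha f_\beta$ is a product of $2m+1$ factors $u_r\bar u_s$. By \eqref{eq:hopf}, $\bar f_\alpha f_\beta$ is a polynomial of degree at most $2m+1$ in $\eta(u)$, so the formula integrates it exactly. Thus the $N\times F_m$ matrix $E=(\sqrt{w_i}\,f_\alpha(\xi_i))$ has orthonormal columns. By Lemma~\ref{lem:kernel}, $D=I-EE^*$.
\end{proof}

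\section{Saturated nodes and the one-node gap}\label{sec:gap}
The node $x_i$ is saturated exactly when $D_{ii}=0$. The first lemma uses the fact that $\langle\xi_i,\xi_j\rangle$ is the only factor in \eqref{eq:D} that can be nonreal.

\begin{lemma}\label{lem:circle}
If $N\le F_m+1$, some great circle contains all unsaturated nodes.
\end{lemma}
\begin{proof}
The projection $D$ has rank at most one, so $D_{ij}=d_i\bar d_j$ for some $d\in\C^N$. The unsaturated nodes are those with $d_i\ne0$; for these put $v_i=\xi_i/d_i$. Dividing \eqref{eq:D} by $d_i\bar d_j$ gives
\[
 1=-\sqrt{w_iw_j}\,Q(x_i\cdot x_j)\,\langle v_i,v_j\rangle\qquad(i\ne j).
\]
Hence all inner products among the $v_i$ are real. The Gram--Schmidt process applied to them has real coefficients, so a unitary map takes every $v_i$ into $\R^2$. The corresponding rotation takes each $x_i=\eta(v_i/|v_i|)$ into $\eta(S^3\cap\R^2)$, which is the great circle $Y=0$.
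\end{proof}

The second lemma holds for any number of nodes.

\begin{lemma}\label{lem:latitudes}
Let $y$ be a saturated node.
\begin{enumerate}
\item[(a)] Every node $x\ne\pm y$ satisfies $Q(x\cdot y)=0$.
\item[(b)] The antipode $-y$ is a saturated node.
\item[(c)] For each zero $t$ of $Q$, the latitude $x\cdot y=t$ contains at least $m+3$ nodes. If it contains exactly $m+3$, they have equal weights and form a regular polygon.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=x_i$. Since $D$ is an orthogonal projection, $\sum_j|D_{ij}|^2=D_{ii}=0$. Now (a) follows from \eqref{eq:D}, because $\langle\xi_i,\xi_j\rangle=0$ only when $x_j=-x_i$.

Rotate so that $y=(0,0,1)$. The odd polynomial $ZQ(Z)^2$ has degree $2m+1$ and integral zero. It equals $\pm F_m^2$ at $\pm y$ and vanishes at every other node. Thus $-y$ is a node with the same weight as $y$, which is (b).

For (c), put $L(Z)=Q(Z)/(Z-t)$. This polynomial has degree $m-1$, is nonzero at $t$, and vanishes at the other zeros of $Q$. By (a), the polynomials
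\[
 (1-Z^2)L(Z)^2\qquad\text{and}\qquad (X+\ii Y)^kL(Z)\quad(1\le k\le m+2)
\]
vanish at every node off the latitude $Z=t$. All have degree at most $2m+1$. The first has positive integral, so the latitude contains $n\ge1$ nodes. Write these as $X+\ii Y=\sqrt{1-t^2}\,\zeta_j$ with $|\zeta_j|=1$, and let $\lambda_1,\ldots,\lambda_n$ be their weights, rescaled to have sum one. The other polynomials have mean zero on every latitude, so
\[
 \sum_{j=1}^n\lambda_j\zeta_j^k=0\qquad(1\le k\le m+2).
\]
Consequently the matrix $(\sqrt{\lambda_j}\,\zeta_j^k)$, with $1\le j\le n$ and $0\le k\le m+2$, has orthonormal columns, and $n\ge m+3$. If $n=m+3$, its rows are orthonormal too. Then $\lambda_j=1/n$, and $\sum_{k=0}^{n-1}(\zeta_j/\zeta_l)^k=0$ for $j\ne l$. All ratios $\zeta_j/\zeta_l$ are therefore $n$th roots of unity, and the $n$ nodes form a regular polygon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
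Lemma~\ref{lem:projection} gives $N\ge F_m$. Suppose that $m\ge2$ and $N\le F_m+1$. We show that $m=2$ and $N=F_2$, which proves both remaining assertions.

The square of a nonzero linear form has positive integral, so the nodes do not all lie on a great circle. By Lemma~\ref{lem:circle} there is a saturated node $y$. Lemma~\ref{lem:latitudes} provides the two saturated nodes $\pm y$ and at least $m+3$ nodes on each of $m$ latitudes. Since
\[
 2+m(m+3)=F_m\ge N-1,
\]
at most one of these latitudes contains more than $m+3$ nodes.

Let $\tau$ be the largest zero of $Q$. As $m\ge2$, we have $0<\tau<1$, and $-\tau$ is another zero. Replacing $y$ by $-y$ if necessary, we may assume that the latitude $x\cdot y=\tau$ contains exactly $m+3$ nodes. They form a regular polygon with equal weights. This latitude meets any great circle in at most two points, so Lemma~\ref{lem:circle} shows that one vertex is saturated. Hence all the vertices are saturated.

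By Lemma~\ref{lem:latitudes}(a), applied at a vertex, the inner product of two adjacent vertices is at most $\tau$. That is,
\[
 \tau^2+(1-\tau^2)\cos\frac{2\pi}{m+3}\le\tau,
 \qquad\text{so}\qquad
 \cos\frac{2\pi}{m+3}\le\frac{\tau}{1+\tau}<\frac12.
\]
Thus $m+3<6$, and $m=2$. Now $y$ and the five vertices are six saturated nodes in an open hemisphere. By Lemma~\ref{lem:latitudes}(b), they and their antipodes are twelve distinct nodes of weight $1/F_2=1/12$. These exhaust the total weight, so $N=12=F_2$.
\end{proof}

\section{Low degrees and exact values}\label{sec:low}
For $m=2$ the polynomial $Q$ is a multiple of $5t^2-1$, so $\tau=1/\sqrt5$. The twelve nodes found above are therefore the vertices of a regular icosahedron.

For $m=1$ the only latitude is the equator, which can contain all the unsaturated nodes, and the gap does fail. The two poles with weight $1/6$ and a regular equatorial pentagon with weights $2/15$ form a formula of degree three with $F_1+1=7$ nodes.

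For $m=3$ and $m=4$ the bound $F_m+2$ is attained.

\begin{corollary}[\cite{CY}]
$N_7=22$ and $N_9=32$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives the lower bounds. The upper bounds are the following published formulas, in the normalization of~\cite[Section~4]{CY}.

Reznick's representation of $(X^2+Y^2+Z^2)^3$ by eleven sixth powers~\cite{Reznick} is equivalent to a formula of degree seven. It has weight $1/20$ at $(\pm1,0,0)$ and $(0,\pm1,0)$, weight $1/27$ at $(0,0,\pm1)$, and weight $49/1080$ at the sixteen points
\[
 \frac{(\pm\sqrt3,0,\pm2)}{\sqrt7},\qquad
 \frac{(0,\pm\sqrt3,\pm2)}{\sqrt7},\qquad
 \frac{(\pm\sqrt3,\pm\sqrt3,\pm1)}{\sqrt7}.
\]
Weight $5/168$ at the twelve vertices of a regular icosahedron, together with weight $9/280$ at the twenty vertices of the dual dodecahedron, gives a formula of degree nine~\cite{HW}.
\end{proof}

\end{document}
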